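\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\SO}{SO}
\newcommand{\R}{\mathbb R}
\newcommand{\diff}{\mathrm d}
\newcommand{\dvol}{\mathrm{dvol}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Compactness of Riemannian 4-manifolds\\ with tamed twistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

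\begin{abstract}
The natural closed 2-form on the twistor space of a Riemannian 4-manifold tames one of the two twistor almost complex structures exactly when the curvature quantity $\kappa=K_{12}+R_{1234}$ has no zeros. We prove that the closed 4-manifolds with $\delta\leq|\kappa|\leq1$ and bounded Euler characteristic form a precompact set in the $C^{1,\alpha}$ topology, and so have finitely many diffeomorphism types. The metrics satisfy no equation, and nothing is assumed about their diameter, injectivity radius or anti-self-dual Weyl curvature. This is a chiral counterpart of the finiteness theorems of Wang and Gromov. The main point is that the taming condition prevents collapse.
\end{abstract}

\section{Introduction}

\subsection{Statement of the main result}

Let $(M,g)$ be an oriented Riemannian 4-manifold. Its twistor space $Z$ is the unit sphere bundle of $\Lambda^+$. On $Z$ there are the almost complex structures $J_+$ of Atiyah--Hitchin--Singer \cite{AHS} and $J_-$ of Eells--Salamon \cite{ES}, together with a closed 2-form $\omega$ due to Reznikov \cite{Rez}. One says that the twistor space is \emph{tamed} if $\omega$ tames $J_+$ or $J_-$.

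This is a condition on curvature. For an oriented orthonormal frame $e_1,\dots,e_4$ put
\[
\kappa(e_1\wedge e_2)=\langle\Rm(e_1\wedge e_2),\,e_1\wedge e_2+e_3\wedge e_4\rangle=K_{12}+R_{1234},
\]
where the curvature operator of the unit sphere is the identity. Let $A\colon\Lambda^+\to\Lambda^+$ and $B\colon\Lambda^+\to\Lambda^-$ be the two components of $\Rm|_{\Lambda^+}$. Thus $A=W^++R/12$, and $B$ is the trace-free Ricci curvature. Oriented 2-planes correspond to pairs of unit vectors $\theta\in\Lambda^+$, $\eta\in\Lambda^-$, and
\begin{equation}\label{kappa}
\kappa=\langle A\theta,\theta\rangle+\langle B\theta,\eta\rangle .
\end{equation}
In this notation, the inequality of Fine and Panov \cite[Theorem 4.4]{FP} says that $\omega$ tames $J_+$ when $\kappa>0$ and tames $J_-$ when $\kappa<0$. We will use a uniform version.

\begin{definition}
Let $0<\delta\leq1$. The metric $g$ is \emph{$\delta$-tamed} if $\delta\leq|\kappa|\leq1$ on every oriented 2-plane.
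\end{definition}

On a closed manifold, every metric with tamed twistor space is $\delta$-tamed for some $\delta$ after scaling. Examples are real hyperbolic manifolds, complex hyperbolic surfaces with the reversed orientation, and manifolds whose sectional curvature is strictly $2/5$-pinched, such as those of Gromov and Thurston \cite{GT}. The condition is open and does not involve $W^-$. It therefore controls neither the size nor the sign of the sectional curvature. For instance, there are complete metrics with $\kappa=-1$ which contain homologically essential 2-spheres \cite{CS}.

Fine \cite{Fine} began the study of limits of metrics with tamed twistor spaces. He showed that a hyperk\"ahler $C^2$ limit contains no holomorphic sphere. This excludes the bubbles which occur when the diameter is bounded and the volume does not collapse. It leaves open the other way to degenerate, in which the diameter grows and part of the manifold collapses. We prove that this does not happen either. All manifolds below are connected and oriented.

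\begin{theorem}\label{main}
Fix $\delta>0$ and $N$. The set of closed $\delta$-tamed Riemannian 4-manifolds with $\chi\leq N$ is precompact in the $C^{1,\alpha}$ topology, for every $\alpha<1$. In particular their diameters are uniformly bounded, and they have only finitely many diffeomorphism types.
\end{theorem}

The substance of the theorem is the case $\kappa<0$. If the whole curvature tensor is bounded, the same proof bounds the diameter linearly by $2\chi+3\tau$, which is a fixed multiple of the symplectic volume of $Z$.

\begin{theorem}\label{linear}
A closed $\delta$-tamed 4-manifold with $|\Rm|\leq K$ satisfies
\[
\diam(M,g)\leq C(\delta,K)\,(2\chi+3\tau)(M).
\]
\end{theorem}

\subsection{Applications}

Wang proved that there are finitely many real or complex hyperbolic 4-manifolds of bounded volume \cite{Wang}. Gromov bounded the diameter in terms of the volume for closed manifolds with sectional curvature in $[-1,0)$, in dimensions at least four \cite{Gro}. His argument uses the convexity of displacement functions on the universal cover. Theorem~\ref{main} reaches a conclusion of this kind from a hypothesis on only one of the two bundles $\Lambda^\pm$, where that convexity is not available.

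A $\delta$-tamed metric has pinched Ricci curvature, but pinched Ricci curvature is not enough for finiteness. Anderson \cite{AndDehn} and Bamler \cite{Bam} constructed Einstein metrics on all sufficiently long Dehn fillings of a hyperbolic 4-manifold with toral cusps. These fillings have the same Euler characteristic and infinitely many homotopy types. They also satisfy $2\chi+3\tau>0$, which is the topological obstruction to taming found in \cite{FP}. Theorem~\ref{main} gives a further restriction.

\begin{corollary}
Fix $\delta>0$ and a finite volume hyperbolic 4-manifold with toral cusps. Up to diffeomorphism, only finitely many of its closed Dehn fillings carry a $\delta$-tamed metric.
\end{corollary}

For an Einstein metric, $\kappa<0$ means that $A$ is negative definite. This holds, for example, for the negatively curved metrics of Fine and Premoselli \cite{FPr}. Fine, Krasnov and Singer \cite{FKS} proved that a closed Einstein manifold with $A<0$ is isolated among Einstein metrics, modulo scaling and diffeomorphisms. We obtain a global form of their theorem.

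\begin{corollary}\label{einstein}
Fix $\delta>0$ and $N$. Up to isometry, there are only finitely many closed 4-manifolds with $\Ric=-3g$, $A\leq-\delta$ and $\chi\leq N$.
\end{corollary}

Indeed $\tr A=-3$, so the metrics $3g$ are $\delta/3$-tamed. By Theorem~\ref{main} and elliptic regularity, any sequence of them has a subsequence which converges smoothly to a metric of the same kind, and the limit is isolated. Corollary~\ref{einstein} contains the negative case of the compactness result for anti-self-dual Einstein metrics in \cite{Fine}, because the diameter and volume bounds assumed there imply a bound on $\chi$ \cite{CN}.

The closest earlier work on collapse is that of Cheeger and Tian \cite{CT}, on which we depend. They show that negative Einstein 4-manifolds with bounded Euler characteristic cannot collapse everywhere, and that the collapsed part has bounded curvature away from finitely many points. As the Dehn fillings show, in their setting the collapsed part can be arbitrarily long. Lott \cite{Lott} analyses collapsed almost Ricci-flat limits according to their dimension, and we divide into the same cases.

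\begin{remark}
Our proof needs $\delta$ to be fixed, and we do not know if finiteness holds without this. We also do not settle the two well-known questions about these metrics: whether $\kappa>0$ forces $M$ to be $S^4$ or $\overline{\mathbb{CP}}{}^2$, and whether a closed anti-self-dual Einstein manifold with $R<0$ must be locally symmetric.
\end{remark}

\section{Proof of Theorem~\ref{main}}

We first describe the argument for $\kappa<0$. The Euler characteristic bounds the volume and the $L^2$ norm of the curvature. If the diameter is large, then most unit balls are collapsed. Away from boundedly many points the metric is then close to one with $k$ local Killing fields, where $k=1$, $2$ or $3$. The moment maps of these fields on twistor space lead to a contradiction in each case.

When $k=3$ the manifold contains a long neck. The Chern--Simons invariant of a cross-section is at least a fixed multiple of its volume. It follows that the neck shrinks exponentially in one direction and can never be capped off, which is absurd in a closed manifold. When $k=1$ or $2$ we prove a linear isoperimetric inequality for the space of orbits. This says that the region with $k$ Killing fields has a large boundary, when size is measured by counting unit balls. An averaging argument in the style of Benjamini--Schramm \cite{BS} shows that the boundary is small. Moment maps have been used in related exactly symmetric situations by Fine--Panov \cite{FP2} and Calderbank--Pedersen \cite{CP}.

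In \S\ref{algebra} we collect the consequences of the inequality $\kappa<0$, and in \S\ref{symmetric} the results we need about collapse. Necks are excluded in \S\ref{necks}, and the isoperimetric inequalities are proved in \S\ref{isoperimetric}. We bound the diameter in \S\ref{counting} and finish in \S\ref{completing}.

\subsection{Consequences of the curvature inequality}\label{algebra}

Write $E=\Lambda^+$, and orient it so that it has a cross product. Its curvature is an $E$-valued 2-form $F$, acting by $s\mapsto F(v,w)\times s$. In an oriented orthonormal frame, $\nabla s=\diff s+\alpha\times s$, and $F_1=\diff\alpha_1+\alpha_2\wedge\alpha_3$ and cyclically. For $u\in E$ we put $F_u=\langle F,u\rangle$. Up to an overall sign, $F_u=\sqrt2\,\Rm(u)$. The Pontryagin form is
\begin{equation}\label{pontryagin}
P=\sum_jF_j\wedge F_j=2(|A|^2-|B|^2)\,\dvol
=\diff\Big(\sum_j\alpha_j\wedge\diff\alpha_j+2\alpha_1\wedge\alpha_2\wedge\alpha_3\Big).
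\end{equation}
On a closed manifold, $\int P=4\pi^2(2\chi+3\tau)$.

We write $c,C$ for positive constants, and $a\asymp b$ for $cb\leq a\leq Cb$. In this subsection the constants depend only on $\delta$.

\begin{lemma}\label{integrals}
A closed $\delta$-tamed manifold satisfies
\[
3\delta\leq|\Ric(v,v)|\leq3\ \text{ for }|v|=1,\qquad
\vol M\asymp2\chi+3\tau\geq1,\qquad
\vol M+\int|\Rm|^2\leq C\chi .
\]
\end{lemma}

\begin{proof}
The first Bianchi identity gives $\Ric(e_1,e_1)=\sum_{j>1}\kappa(e_1\wedge e_j)$. By \eqref{kappa}, $A$ and $B$ are bounded, and $|\langle A\theta,\theta\rangle|\geq|B\theta|+\delta$ for unit $\theta$. Hence $P\asymp\dvol$, which gives the second statement. For the third, choose an orthonormal basis of $\Lambda^+$ in which every diagonal entry of $A$ equals $R/12$. Summing over this basis gives $R^2/48-|B|^2\geq3\delta^2$. Now use the Gauss--Bonnet formula
\[
8\pi^2\chi=\int|W^+|^2+|W^-|^2+2\big(R^2/48-|B|^2\big).\qedhere
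\]
\end{proof}

A Killing field $X$ has a \emph{moment map} $\mu_X\in\Gamma(E)$, defined by $\nabla_Xs-L_Xs=\mu_X\times s$. It is a fixed non-zero multiple of the self-dual part of $\nabla X$. Since $X$ preserves the connection,
\begin{equation}\label{moment}
\nabla_v\mu_X=F(v,X),\qquad\text{and}\qquad F(X,Y)=\mu_X\times\mu_Y\ \text{ if }[X,Y]=0.
\end{equation}
The second formula follows from the first and $L_X\mu_Y=0$.

For a unit section $u$ of $E$, put $\Xi_u(v,w)=\langle u,\nabla_vu\times\nabla_wu\rangle$. In a frame whose first vector is $u$ we have $\Xi_u=\alpha_2\wedge\alpha_3$, and so
\begin{equation}\label{reznikov}
F_u-\Xi_u=\diff\alpha_1 .
\end{equation}
Up to a constant factor this is the pull-back of $\omega$ by $u$.

To leave room for approximation, we call a metric \emph{admissible} if $-2\leq\kappa\leq-\delta/2$.

\begin{lemma}\label{pointwise}
For an admissible metric, $|F(v,w)|\asymp|v\wedge w|$, and $F_u\wedge F_u\asymp\dvol$ for every unit $u\in E$. For every oriented orthonormal frame $e_0,\dots,e_3$,
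\begin{align}
\det\big(F(e_2,e_3),F(e_3,e_1),F(e_1,e_2)\big)&\asymp1,\label{magnetic}\\
\det\big(F(e_0,e_1),F(e_0,e_2),F(e_0,e_3)\big)&\asymp1.\label{electric}
\end{align}
In particular both determinants are positive.
\end{lemma}

\begin{proof}
Let $v,w$ be orthonormal and let $\theta$ be the normalised self-dual part of $v\wedge w$. Then $|F_\theta(v,w)|=|\kappa|$, which gives the first claim. The second follows from $F_u\wedge F_u=2(|Au|^2-|Bu|^2)\,\dvol$. In each determinant $F$ is restricted to a 3-dimensional space of decomposable bivectors, so the absolute values are $\asymp1$.

The admissible curvature tensors form a convex set, so it remains to find the signs for hyperbolic space. There $F$ is self-dual and the two determinants agree. Take $e_1,e_2,e_3$ to be the values of three commuting parabolic Killing fields. By \eqref{moment}, the first determinant is the square of the determinant of their moment maps.
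\end{proof}

\subsection{From collapsing metrics to symmetric metrics}\label{symmetric}

We use two results from the theory of collapse. The first is the $\epsilon$-regularity theorem of Cheeger and Tian, in its version for bounded Ricci curvature \cite[Theorem 0.8, Remarks 2.7 and 8.22]{CT}. See also \cite{Li}, and \cite[\S3.1]{Lott} where it is used in this form.

\begin{theorem}[Cheeger--Tian]\label{epsilon}
There are $\epsilon_0,\vartheta,Q>0$ and $r_0\in(0,1/10)$ with the following property. Let $M$ be a closed 4-manifold with $|\Ric|\leq3$, and suppose that $\int_{B_r(x)}|\Rm|^2\leq\epsilon_0$ for some $r\leq r_0$. Then a covering of a neighbourhood of $x$ contains a relatively compact ball of radius $\vartheta r$ about a lift of $x$. After rescaling to radius 1, this ball has harmonic coordinates in which $Q^{-1}\leq(g_{ab})\leq Q$ and $\|g_{ab}\|_{W^{2,8}}\leq Q$.
\end{theorem}

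When the conclusion holds we say that $x$ is \emph{regular at scale $r$}. If $|\Rm|\leq K$ then every point is regular at a scale depending only on $K$ \cite{CFG}. We need to know that the metric can be smoothed near regular points without losing the inequality on $\kappa$.

\begin{lemma}\label{smoothing}
Let $-1\leq\kappa\leq-\delta$, and suppose that every point within distance $r$ of $U\subset M$ is regular at scale $r$. For each $\eta>0$ there is a metric $g'$ on $U$ with
\[
|g'-g|+|\nabla g'|\leq\eta,\qquad-1-\eta\leq\kappa'\leq-\delta+\eta,\qquad|\nabla'^j\Rm'|\leq C_j(r,\eta)\ \text{ for all }j.
\]
\end{lemma}

\begin{proof}
Put $s=\vartheta r$. Take the charts of Theorem~\ref{epsilon} at the points $x_a$ of an $s/100$-net. In each chart let $h_a$ be the Euclidean mollification of $g$ at scale $t$. As $t\to0$, $h_a\to g$ in $C^1$, and $|\Rm(h_a)|\leq Ct^{-1/2}$. All estimates here are uniform for fixed $r$.

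The covariant curvature tensor is a constant coefficient expression in the second derivatives of the metric, plus terms involving at most first derivatives. Hence the curvature of $h_a$ is the mollified curvature of $g$, up to an error $o(1)$. An $h_a$-orthonormal frame at a point is within $Ct$ of a $g$-orthonormal frame at each point of the ball of radius $t$ around it. So $\kappa(h_a)$ is an average of values of $\kappa(g)$, up to an error $o(1)+Ct\cdot t^{-1/2}$.

To patch these metrics, choose in each chart a cut-off function with bounded derivatives, equal to 1 on the ball of radius $s/10$ and supported in the ball of radius $s/2$. At $y\in M$, let $h$ be the average of the $h_a$ over all lifts of $y$ to all charts, weighted by the cut-off functions. By path lifting, $y$ has at most $C/\vol B_{s/4}(y)$ lifts in each support. If $d(y,x_a)\leq s/100$, it has at least $c/\vol B_{s/100}(y)$ lifts at which the cut-off equals 1. The number of charts involved is bounded by volume comparison. Therefore the normalised weights $\psi$ satisfy $\sum(|\nabla\psi|+|\nabla^2\psi|)\leq C$. Since all the $h_a$ tend to $g$ in $C^1$, the curvature of $h$ is the weighted average of their curvatures up to $o(1)$, and changing frames again costs $Ct^{1/2}$. Fixing $t$ small, we obtain a metric with bounded curvature which satisfies the first two conclusions, with $\eta/2$, on a definite neighbourhood of $U$.

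Finally, change $h$ conformally away from $U$ to make it complete with bounded curvature, and run the Ricci flow for a short time. Shi's estimates \cite{Shi} give the derivative bounds and show that the metric moves little in $C^1$. In an evolving orthonormal frame, $\partial_t\Rm=\Delta\Rm+O(1)$. Since $\kappa$ is linear in $\Rm$, the maximum principle with a cut-off shows that its bounds on $U$ change by $o(1)$. (This last step is Rong's argument for sectional curvature \cite{Rong}.)
\end{proof}

The second result produces Killing fields. Recall that a Gromov--Hausdorff limit with bounded curvature has an integer dimension, which is the same near every point.

\begin{theorem}[Fukaya \cite{Fuk}, Cheeger--Fukaya--Gromov \cite{CFG}]\label{cfg}
Let $W_i$ be compact subsets of Riemannian 4-manifolds. Suppose that their $r$-neighbourhoods are relatively compact, with uniform bounds on the curvature and all its derivatives. Suppose also that every limit of balls $B_{r/2}(x_i)$ with $x_i\in W_i$ has the same dimension $4-k$, where $k\geq1$.

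Then the metric near $W_i$ can be changed, by an amount tending to zero in every $C^j$, so that it carries a locally constant sheaf of $k$-dimensional nilpotent Lie algebras of Killing fields. The orbits are compact infranilmanifolds of positive dimension, generically of dimension $k$, and their diameters tend to zero. Along any sequence of base points, a subsequence of the algebras converges smoothly on local covers, and the quotients of the frame bundles by the algebras converge smoothly and $\SO(4)$-equivariantly. If the limit is an open interval then the new metrics have the form $\diff t^2+h_t$ on $I\times S$, where $S$ is an infranilmanifold and each $h_t$ lifts to a left-invariant metric.
\end{theorem}

The local structures are built in \cite[\S\S2--4]{CFG} and are patched together in \cite[\S\S5--7]{CFG}; see \cite[\S2]{CT} for the localisation to subsets. In general the rank of the resulting sheaf varies. The hypothesis on dimension means that all the local fibrations of the frame bundle have $k$-dimensional fibres, over bases whose injectivity radii are uniformly bounded below. The rank is then constant.

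We now fix the setting for \S\S\ref{necks}--\ref{counting}. Let $(M_i,g_i)$ be closed manifolds with $-1\leq\kappa\leq-\delta$, and assume that
\begin{equation}\label{standing}
\text{either $\chi(M_i)$ is bounded, or $|\Rm(g_i)|$ is uniformly bounded.}
\end{equation}
In the first case, let $\mathcal B_i$ be a maximal $2r_0$-separated set among the points $x$ with $\int_{B_{r_0}(x)}|\Rm|^2>\epsilon_0$. Its cardinality is bounded, by Lemma~\ref{integrals}. In the second case let $\mathcal B_i$ be empty. Outside the unit balls around $\mathcal B_i$, Lemma~\ref{smoothing} applies with uniform constants. We always use it with one small value of $\eta$, depending only on $\delta$, so that the metrics produced by Theorem~\ref{cfg} are admissible. We pass to subsequences freely.

\subsection{There are no one-dimensional limits}\label{necks}

Consider a metric $\diff t^2+h_t$ on $I\times S$ as in Theorem~\ref{cfg}, and write $S_t=\{t\}\times S$. The left-invariant sections of $E$ define a flat connection $\nabla^0$ over $S_t$. Its holonomy group is finite, of universally bounded order. Write $\nabla=\nabla^0+\alpha$, and let $\Phi(S_t)$ be the integral over $S_t$ of the 3-form in brackets in \eqref{pontryagin}.

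\begin{lemma}\label{neck}
Suppose that $\diff t^2+h_t$ is admissible.
\begin{enumerate}
\item $|\Phi(S_t)|\geq c\vol(S_t)$, where $c$ depends only on $\delta$.
\item Suppose also that $|\Rm|\leq K$ and $\diam S_t\leq1$. After reversing $t$ if necessary,
\[
\vol S_s\leq Ce^{-c(t-s)}\vol S_t,\qquad\diam S_s\leq Ce^{-c(t-s)}\diam S_t
\]
whenever $s<t$ are at distance at least 1 from the ends of $I$. Here $c$ and $C$ depend only on $\delta$ and $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use an invariant frame of $E$ which is parallel in the $t$ direction. Then $\alpha$ is a $t$-dependent linear map from the Lie algebra to $\R^3$, and
\[
F=\diff t\wedge\dot\alpha+\beta,\qquad\beta(v,w)=\alpha(v)\times\alpha(w)-\alpha([v,w]).
\]
At a given $t$, choose an oriented orthonormal basis with $e_1$ central and $[e_2,e_3]=\lambda e_1$. Put $p_j=\alpha(e_j)$, and
\[
D=\det(p_1,p_2,p_3),\qquad D'=D-\lambda|p_1|^2 .
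\]
The values of $\beta$ on $(e_2,e_3)$, $(e_3,e_1)$ and $(e_1,e_2)$ are
\[
\beta_1=p_2\times p_3-\lambda p_1,\qquad\beta_2=p_3\times p_1,\qquad\beta_3=p_1\times p_2 .
\]
Their determinant is $DD'$, so $DD'\asymp1$ by \eqref{magnetic}. The integrand of $\Phi$ takes the value $D+D'$ on $(e_1,e_2,e_3)$. Since $|D+D'|\geq2\sqrt{DD'}$, the first part follows.

For the second part, the Riccati equation bounds the second fundamental form of $S_t$, and then the Gauss equation bounds $\lambda$. So $\alpha$ is bounded, and hence $|D|\asymp|D'|\asymp1$. It follows that $|\alpha(v)|\asymp|v|$. Choose the direction of $t$ so that $D$ and $D'$ are positive. By Lemma~\ref{pointwise}, for every unit vector $u$,
\begin{equation}\label{expansion}
\sum_j\langle\dot p_j,u\rangle\langle\beta_j,u\rangle\geq c .
\end{equation}
For $u=p_1/|p_1|$ the left-hand side is $D'\frac{\diff}{\diff t}\log|p_1|$. Thus $|\alpha(v)|$ grows at a definite exponential rate for central $v$. If the algebra is abelian, this proves the result.

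Otherwise, take $u=\alpha(v)$ orthogonal to $p_1$. The left-hand side of \eqref{expansion} is then $D\langle\dot\alpha(v),\alpha(v)\rangle$. This shows that the quotient norm $\min_a|\alpha(v+ae_1)|$ on the algebra modulo its centre also grows at a definite exponential rate. The statement about volume follows. The manifold $S_t$ is Seifert fibred over a flat 2-orbifold, with Euler number bounded away from zero. So the length of a fibre is at most $C|\lambda|$ times the area of the base. Therefore $\diam S_t$ is comparable to the diameter of the base, which is measured by the quotient norm.
\end{proof}

The constant in the first part does not depend on a curvature bound. This is what allows us to cross the points where curvature concentrates. Write $v(x)=\vol B_1(x)$.

\begin{lemma}\label{line}
Suppose that $(M_i,g_i,x_i)\to(Y,y)$ and that some ball in $Y$ has Hausdorff dimension at most 1. Then $Y$ is a line. One of its half-lines has finite measure for $\nu=\lim\dvol/v(x_i)$.
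\end{lemma}

\begin{proof}
A Ricci limit space which contains such a ball is a point, a circle, a segment, a half-line or a line \cite{CoN,Hon,KL}. If $Y$ were compact then $\vol M_i\to0$, contrary to Lemma~\ref{integrals}. So $Y$ is $[0,\infty)$ or $\R$. The measures $P/v(x_i)$ converge to a measure $m\asymp\nu$, which is non-zero and has no atoms.

Let $\mathcal S\subset Y$ consist of the end point, if there is one, and the atoms of mass at least $\epsilon_0$ of $\lim|\Rm|^2\dvol$. This set is finite. Over any compact interval in $Y\setminus\mathcal S$, Theorem~\ref{epsilon}, Lemma~\ref{smoothing} and Theorem~\ref{cfg} give admissible metrics $g_i'=\diff t^2+h_t$.

Identify the bundles $\Lambda^+$ of $g_i$ and $g_i'$ isometrically, so that the two connections differ by a form $a=O(\eta)$. Define $\Phi_i(S_t)$ like $\Phi(S_t)$, with the same $\nabla^0$, but using the connection of the original metric $g_i$. The difference $\Phi_i-\Phi$ is the integral of $\pm\langle a\wedge(F+F')\rangle$ and a term cubic in $a$. It is therefore at most $C\eta\vol S_t$, with $C$ depending only on $\delta$. Since $\eta$ is small, Lemma~\ref{neck} gives
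\begin{equation}\label{flux}
|\Phi_i(S_t)|\geq c(\delta)\vol S_t .
\end{equation}
We also have $|\Phi_i(S_t)|\leq Cv(x_i)\to0$, where now $C$ depends on the interval.

Let $U\subset M_i$ be a compact region over a bounded part of $Y$, whose boundary consists of one or two such cross-sections. It may lie over points of $\mathcal S$. Modulo integers, the number
\[
\frac1{4\pi^2}\Big(\int_UP-\Phi_i(\partial U)\Big)
\]
is the Chern--Simons invariant of $\nabla^0$ on $\partial U$. Since $\nabla^0$ becomes trivial on a cover of bounded degree, this number is rational with bounded denominator. It also tends to zero. Hence $\int_UP=\Phi_i(\partial U)$ for large $i$.

It follows that $\Phi_i/v(x_i)$ converges on $Y\setminus\mathcal S$ to a function $\phi$ with $\phi(b)-\phi(a)=m([a,b])$. So $\phi$ extends to a continuous increasing function on $Y$, and $\phi(0)=0$ if $Y$ is a half-line. Integrating \eqref{flux} gives $m(J)\leq C|J|\sup_J|\phi|$ for every compact interval $J$ which misses $\mathcal S$, with $C$ depending only on $\delta$. Thus $\phi$ is locally Lipschitz and $0\leq\phi'\leq C|\phi|$. By Gronwall's inequality, a zero of $\phi$ would force $\phi\equiv0$ and so $m=0$.

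Hence $\phi$ has no zeros, and $Y$ is a line. A monotone function without zeros is bounded on one of the two half-lines, and that half-line has finite measure.
\end{proof}

\begin{proposition}\label{no-line}
No pointed limit of the $(M_i,g_i)$ contains a ball of Hausdorff dimension at most 1.
\end{proposition}

\begin{proof}
Let $w(x)$ be the infimum of the numbers $w>0$ for which $B_1(x)$ can be covered by at most $100/w$ balls of radius $w$. Suppose that $w(x_i)\to0$. A ball of radius $r$ contains a geodesic segment of length $r/2$, so every $2r$-separated subset of $B_{1/2}(x_i)$ has at most $C/r$ points. Lemma~\ref{line} then shows that the limit at $x_i$ is a line.

Next consider a neck $\diff t^2+h_t$ with bounded curvature, whose cross-section through $x$ has small diameter $d$. Then $w(x)\asymp d$. The upper bound comes from cutting the neck into slabs of thickness comparable to $d$. The lower bound holds because for $w\leq cd$ the ball $B_1(x)$ contains at least $cd/w^2$ points which are $3w$-separated. Also, $v(x)$ is comparable to the volume of the cross-section.

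We claim that there are $L$ and $w_0>0$ such that, for large $i$:
\begin{quote}
if $w(x)\leq w_0$ and $d(x,\mathcal B_i)>3L$, then there is a point $x'$ with $w(x')\leq w(x)/2$ and $v(x')\leq v(x)/2$.
\end{quote}
If this failed for a given $L$ and every $w_0$, there would be counterexamples $x_i$ with $w(x_i)\to0$. The limit at $x_i$ is a line. So $B_{2L}(x_i)$ is approximated by an admissible neck, with a curvature bound which does not depend on $L$. By Lemma~\ref{neck}, moving a distance $L$ along it in the right direction multiplies both $w$ and $v$ by at most $Ce^{-cL}$. This is a contradiction when $L$ is large.

Now let $y_i$ be any sequence with $w(y_i)\to0$, and apply the claim repeatedly, starting from $y_i$. The process stops, because $v$ has a positive minimum on $M_i$. It can only stop within distance $3L$ of a point $q_i\in\mathcal B_i$. So
\begin{equation}\label{descent}
\text{the limit at $q_i$ is a line, and }v(q_i)\leq Cv(y_i).
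\end{equation}

Suppose that the proposition is false. By Lemma~\ref{line} some limit is a line, and far out along it we find points $y_i$ with $w(y_i)\to0$. Label the points of $\mathcal B_i$ as $q_i^1,\dots,q_i^l$, and arrange that the limit at each sequence $q_i^j$ exists. By \eqref{descent}, at least one of these limits is a line. Among the indices for which this holds, choose $j$ so that $v(q_i^j)$ is smallest for all $i$ in a subsequence. Go out along the half-line of finite measure in the limit at $q_i^j$. A diagonal argument gives new points $y_i$ with $w(y_i)\to0$ and $v(y_i)/v(q_i^j)\to0$. Now \eqref{descent} contradicts the choice of $j$.
\end{proof}

\subsection{Isoperimetric inequalities for the space of orbits}\label{isoperimetric}

In this subsection and the next we replace $g_i$ by its smoothing outside the unit balls around $\mathcal B_i$, joined to $g_i$ by a cut-off. This changes distances by a bounded factor, so Proposition~\ref{no-line} still holds. Fix a maximal 1-separated set $\mathcal N_i\subset M_i$.

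Let $G_i\subset\mathcal N_i$ be subsets whose distance from $\mathcal B_i$ tends to infinity, and let $W_i$ be the closed 10-neighbourhood of $G_i$. Suppose that all limits based in $W_i$ have dimension $4-k$, where $k=1$ or $2$. Apply Theorem~\ref{cfg}, and let $\mathcal O_i$ be the space of orbits, with its quotient metric. By O'Neill's formula its curvature is uniformly bounded below. We put
\[
a_i(x)=\text{the volume of the image of $B_1(x)$ in $\mathcal O_i$},\qquad
m_i=\#\big((\mathcal N_i\cap W_i)\setminus G_i\big).
\]

\begin{proposition}\label{rank-one}
If $k=1$ then $\sum_{x\in G_i}a_i(x)\leq Cm_i$ for large $i$. The constant depends only on $\delta$ and the bounds on the curvature and its derivatives. In particular it does not depend on the choice of the sets $G_i$.
\end{proposition}

\begin{proof}
The space $\mathcal O_i$ is a 3-orbifold. Let $X$ be a local generator of the sheaf; it has no zeros. Put $f=|\mu_X|$, and $u=\mu_X/f$ where $f\neq0$. By \eqref{moment}, $\nabla_Xu=0$, so $\Xi_u$ descends to $\mathcal O_i$. So does the volume form $\upsilon=-\iota_X\dvol/|X|$. Define a vector field $\xi$ on $\mathcal O_i\setminus\{f=0\}$ by $\iota_\xi\upsilon=\Xi_u$. It is unchanged when $X$ is multiplied by a non-zero constant, so it is globally defined.

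Complete $u$ to a frame. By \eqref{reznikov}, the Bianchi identity and \eqref{moment},
\[
\diff\Xi_u=\langle\nabla u\wedge F\rangle=-\frac1{2f}\,\iota_X\big(F_2\wedge F_2+F_3\wedge F_3\big).
\]
Together with Lemma~\ref{pointwise}, this gives
\begin{equation}\label{divergence}
\dive\xi\asymp|X|/f,\qquad|\xi|\leq C|X|^2/f^2 .
\end{equation}
Moreover $\diff f\wedge\Xi_u=f^{-2}\det(\nabla\mu_X)$, which is a positive multiple of $\upsilon$ by \eqref{electric}. So $\xi(f)>0$. The zeros of $f$ are isolated in $\mathcal O_i$, because $\nabla\mu_X$ is invertible on $X^\perp$, and we have just seen that they are sources of $\xi$. Remove small sublevel sets of $f$ around them and apply the divergence theorem. For every compactly supported Lipschitz function $\psi\geq0$ we obtain
\begin{equation}\label{stokes}
\int\psi\dive\xi\leq\int|\diff\psi|\,|\xi| .
\end{equation}

We estimate both sides on a local cover of a ball around a point $x$. Normalise $X$ by $|X(x)|+|\nabla X(x)|=1$. The Killing equation then bounds $X$ and its derivatives on the ball. There is a smaller ball of definite radius on which $|X|\geq c$. By \eqref{divergence} and volume comparison in $\mathcal O_i$, the integral of $\dive\xi$ over the image of $B_1(x)$ is at least $c\,a_i(x)$.

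For the other side, note that $|X(x)|+f(x)\geq c$. Otherwise $\nabla X(x)$ would be close to an anti-self-dual form of unit length. Such a form is invertible, so $X$ would have a zero near $x$. If $f(x)\geq c/2$, then $\xi$ is bounded on a definite ball about $x$. If $|X(x)|\geq c/2$, take a 3-ball of small definite radius through $x$ which is orthogonal to $X(x)$. In radial gauge, $\mu_X$ maps it to $\R^3$ by a uniformly bi-Lipschitz embedding, so the integral of $f^{-2}$ over it is bounded. In both cases $\int|\xi|\leq C$ over the image of a definite ball, and hence over the image of any unit ball.

Now take $\psi$ in \eqref{stokes} equal to 1 within distance 2 of $G_i$, and equal to 0 beyond distance 3. The support of $\diff\psi$ is covered by the images of $m_i$ balls of bounded radius. The balls $B_1(x)$ with $x\in G_i$ have bounded overlap, and the result follows.
\end{proof}

When $k=2$ the area form of $\mathcal O_i$ has no preferred primitive, because the Killing fields can have monodromy. We begin with the local picture.

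\begin{lemma}\label{torus}
Let $\mathfrak t$ be a 2-dimensional abelian algebra of Killing fields of an admissible metric, none of which has an isolated zero. Choose a basis $X,Y$ and put $\rho=|\mu_X\times\mu_Y|$.
\begin{enumerate}
\item Near a point where $\rho=0$, the zero set of $\rho$ is a surface, on which some $T\in\mathfrak t$ vanishes and $\mu_T\neq0$. The function $\rho$ is locally comparable to the distance from this surface.
\item Where $\rho\neq0$, we have $\diff\rho\neq0$.
\item Where $\rho\neq0$, each non-zero $T\in\mathfrak t$ determines a 1-form $b_T$ on the local quotient, with $|b_T|\leq C|T|/|\mu_T|$. The 2-form $\Omega=\diff b_T$ does not depend on $T$, and $|\Omega|\asymp1$. For any $T,T'$ and any path $\gamma$,
\begin{equation}\label{angle}
\Big|\int_\gamma(b_T-b_{T'})\Big|\leq\pi .
\end{equation}
These forms depend on $X,Y$ only through the orientation of $\mathfrak t$.
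\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{moment} and Lemma~\ref{pointwise}, $\rho\asymp|X\wedge Y|$. At a zero of $\rho$ some $T\neq0$ vanishes. The zero is not isolated, so $\nabla T$ has rank 2, and hence $\mu_T\neq0$. The whole of $\mathfrak t$ cannot vanish there, since a 2-dimensional abelian subalgebra of $\mathfrak{so}(4)$ contains invertible elements. So a second field is non-zero, and it is tangent to the zero surface of $T$. This proves the first part.

Where $\rho\neq0$ put $u=\mu_X\times\mu_Y/\rho$. The map $T\mapsto\mu_T$ is an isomorphism from $\mathfrak t$ to $u^\perp$. For a vector $v$ normal to the orbit, let $m(v)$ be the endomorphism of $u^\perp$ which sends $\mu_T$ to the projection of $\nabla_v\mu_T$. Then $\tr m(v)=\diff\log\rho(v)$, and
\[
\rho^2\det m(v)=\det\big(F(X,Y),F(Y,v),F(v,X)\big).
\]
By \eqref{magnetic} this is positive for $v\neq0$. The determinant has signature $(1,2)$ on trace-free $2\times2$ matrices, so it is not positive definite on any plane of them. Hence $\diff\rho\neq0$.

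For the third part, use the $\mathfrak t$-invariant frame which begins with $u$ and $\mu_T/|\mu_T|$, and let $b_T=\alpha_1$. In an invariant frame $\alpha(T')=\mu_{T'}$, which is orthogonal to $u$. So $b_T$ descends to the quotient, and \eqref{moment} gives the bound on it. By \eqref{reznikov}, $\Omega=F_u-\Xi_u$. Both $\Omega$ and $\Xi_u$ have square zero, so $F_u\wedge F_u=2\,\Omega\wedge\Xi_u$. Also $\Xi_u(X,Y)=F_u(X,Y)=\rho\asymp|X\wedge Y|$. Hence $|\Omega|\asymp1$. Finally, $b_{T'}-b_T$ is the derivative of the angle from $\mu_T$ to $\mu_{T'}$. This angle is either constant or never a multiple of $\pi$, which gives \eqref{angle}.
\end{proof}

The form $\Omega$ is the symplectic reduction of $\omega$ at level zero. We will use \eqref{angle} as in the proof of Milnor's inequality for flat bundles \cite{Mil}.

\begin{proposition}\label{rank-two}
If $k=2$ then $\sum_{x\in G_i}a_i(x)\leq Cm_i$ for large $i$, with $C$ independent of $i$.
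\end{proposition}

\begin{proof}
The algebras are abelian. An isolated zero of one field would be a zero of all of them, and there are no point orbits. So Lemma~\ref{torus} applies. It applies to the limits on local covers too, because an isolated zero of a Killing field is non-degenerate and persists under perturbation.

Pass to the double cover on which the sheaf $\mathfrak t$ is oriented. The monodromy preserves the lattice of periods of the generic orbits, and so preserves an area form on $\mathfrak t$. This makes $\rho$ a global function on the space of orbits $\mathcal O$. At a 2-dimensional orbit, the holonomy acts on the normal plane by rotations which fix $\diff\rho$, so it acts trivially. At a circular orbit it preserves the orientations of $M$ and $\mathfrak t$, so it acts trivially on the quotient of the normal space, which is a half-plane. Hence $\mathcal O$ is an oriented surface with boundary $\{\rho=0\}$, and $\rho$ has no critical points, even on the boundary.

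By a \emph{box} we mean a rectangle in $\mathcal O$ whose sides are level curves and gradient curves of $\rho$. One side may lie in $\partial\mathcal O$. The following hold uniformly in $i$. Each point has a box around it which contains a ball of definite radius and has uniformly bi-Lipschitz product coordinates. On each sufficiently small box there is a $T$ with $|b_T|\leq C$. Indeed, along any sequence of base points the surfaces and the suitably scaled functions $\rho^2$ subconverge smoothly, by Theorem~\ref{cfg}. In the limit, Lemma~\ref{torus} provides a box and a field with $\mu_T\neq0$ at the base point.

Cover the set of points at distance 3 from $G_i$ by the interiors of at most $Cm_i$ boxes of a fixed small size. We choose them in general position and so that each meets a bounded number of others. Let $\Sigma$ be what remains of the closed 3-neighbourhood of $G_i$ when these interiors are removed. Then $\sum a_i(x)\leq C\operatorname{area}(\Sigma)$. Two of the boxes which meet lie in a common product chart, so $\Sigma$ has at most $Cm_i$ corners.

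Each component of $\Sigma$ has a side on one of the boxes, as one sees by considering the maximum of $\rho$. So $b_0(\Sigma)\leq Cm_i$. The gradient and level directions of $\rho$ frame $\Sigma$, and each side follows one of them. Therefore $4\chi(\Sigma)$ is the number of convex corners minus the number of concave corners. It follows that $b_1(\Sigma)\leq Cm_i$.

Remove a thin collar $\{\rho<\epsilon\}$, and cut the rest of $\Sigma$ into discs along $b_1(\Sigma)$ arcs. On each disc choose a non-zero section $T$ of $\mathfrak t$, and apply Stokes' theorem to $\Omega=\diff b_T$. The two sides of each cut contribute at most $\pi$ together, by \eqref{angle}. The corners and the ends of the cuts divide the rest of the boundary into at most $Cm_i$ arcs. An arc on the side of a box contributes at most $C$, as we see by comparing $T$ with the field chosen for that box. On an arc in $\{\rho=\epsilon\}$ we compare $T$ with the field $T'$ which vanishes on the adjacent part of $\partial\mathcal O$. Since $b_{T'}\to0$ as $\epsilon\to0$, such an arc contributes at most $\pi+o(1)$, however long it is. The form $\Omega$ has no zeros and $|\Omega|\asymp1$, so $\operatorname{area}(\Sigma)\leq Cm_i$.
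\end{proof}

\subsection{Bounding the diameter}\label{counting}

\begin{proposition}\label{cells}
Under the assumption \eqref{standing}, the ratio $\#\mathcal N_i/\vol M_i$ is bounded.
\end{proposition}

\begin{proof}
Put $n_i=\#\mathcal N_i$ and suppose that $n_i/\vol M_i\to\infty$. Then $n_i\to\infty$, by Lemma~\ref{integrals}. The pointed spaces $(M_i,x)$ lie in a compact metrisable set for the pointed Gromov--Hausdorff topology. So we may assume that the probability measures
\[
\frac1{n_i}\sum_{x\in\mathcal N_i}\delta_{(M_i,x)}
\]
converge weakly to a probability measure $\mathbb P$.

Let $\mathcal X$ be the compact set of all limits whose base points satisfy $d(x_i,\mathcal B_i)\to\infty$. Only boundedly many points of $\mathcal N_i$ lie within a given distance of $\mathcal B_i$, so $\mathbb P(\mathcal X)=1$. Let $\mathcal X_d\subset\mathcal X$ consist of the spaces of dimension $d$. By Proposition~\ref{no-line}, $\mathcal X=\mathcal X_2\cup\mathcal X_3\cup\mathcal X_4$. Dimension is lower semicontinuous, so $\mathcal X_2$ is compact. For each $c>0$, only $o(n_i)$ points of $\mathcal N_i$ have $v(x)\geq c$. Hence $\mathbb P(\mathcal X_4)=0$.

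Let $\mathcal K$ be a compact subset of $\mathcal X_d$, where $d=2$ or $3$. Let $G_i$ be the set of $x\in\mathcal N_i$ such that $(M_i,x)$ is within $\epsilon_i$ of $\mathcal K$ and $d(x,\mathcal B_i)>1/\epsilon_i$. If $\epsilon_i\to0$ slowly enough, then $\liminf\#G_i/n_i\geq\mathbb P(\mathcal K)$. All limits based in $W_i$ lie in $\mathcal X_d$, so \S\ref{isoperimetric} applies. The spaces of orbits converge without collapsing, and so their volumes converge \cite{BGP}. Taking $\epsilon_i\to0$ still more slowly if necessary, we obtain
\begin{equation}\label{average}
\int_{\mathcal K}\mathcal H^d(B_1(y))\,\diff\mathbb P(Y,y)\leq\liminf\frac1{n_i}\sum_{x\in G_i}a_i(x)\leq C\limsup\frac{m_i}{n_i}.
\end{equation}
The integrand on the left is positive.

First take $\mathcal K=\mathcal X_2$. All limits based in $W_i$ lie in this closed set, so
\[
\limsup\#(\mathcal N_i\cap W_i)/n_i\leq\mathbb P(\mathcal X_2).
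\]
Hence $m_i/n_i\to0$, and \eqref{average} gives $\mathbb P(\mathcal X_2)=0$.

So $\mathbb P(\mathcal X_3)=1$. For a compact set $\mathcal K\subset\mathcal X_3$ we have $m_i\leq n_i-\#G_i$. The right-hand side of \eqref{average} is then at most $C(1-\mathbb P(\mathcal K))$. By Proposition~\ref{rank-one}, $C$ does not depend on $\mathcal K$. Take an increasing sequence of compact sets with $\mathbb P(\mathcal K)\to1$. The left-hand side increases to a positive limit and the right-hand side tends to zero, which is a contradiction.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{main}}\label{completing}

If $\kappa>0$, the diameter is bounded in terms of $\delta$ by Myers' theorem. If $\kappa<0$, we use $\diam M_i\leq C\,\#\mathcal N_i$, Proposition~\ref{cells} and Lemma~\ref{integrals}. The second case of \eqref{standing} gives Theorem~\ref{linear}. The first case shows that the manifolds in Theorem~\ref{main} have uniformly bounded diameter.

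These manifolds also have bounded Ricci curvature and volume bounded below. By Anderson's compactness theorem \cite{And}, it remains to bound the harmonic radius from below. Suppose that its minimum $r_i$ on $M_i$ tends to zero, and rescale by $r_i^{-1}$ about a point where the minimum is attained. A subsequence converges in $C^{1,\alpha}$ to a complete, non-flat, Ricci-flat manifold $X$ \cite{And}. It has Euclidean volume growth and curvature in $L^2$, so it is ALE \cite{BKN} and has finite fundamental group. In the rescaled metrics $|F_i|\leq Cr_i^2$, so $\Lambda^+$ is flat on $X$. The universal cover of $X$ is therefore a non-flat hyperk\"ahler ALE space. By Kronheimer's classification \cite{Kro}, it contains a 2-sphere which is holomorphic for one of the complex structures.

This is the situation of the main theorem of \cite{Fine}. That theorem needs $C^2$ convergence, which we do not have, but the uniform bound on $\kappa$ allows a direct argument. The sphere gives immersions $S^2\to M_i$. Pull back $E$ by them, and let $u_i$ be the normalised self-dual part of the tangent plane. The connections converge in $C^0$ to the trivial one, and $u_i$ converges uniformly to a parallel section $u$. The 2-form $\langle F_i,u_i\rangle$ on $S^2$ has constant sign, and its size is at least $\delta r_i^2$ times the area form.

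Since $H^1(S^2)=0$, there are Coulomb gauges in which the connection forms are $O(r_i^2)$ in $C^0$ \cite{Uhl}. In these gauges we may take $u$ to be the first vector of the frame. Because $u_i\to u$ and $|F_i|\leq Cr_i^2$, we have for large $i$
\[
c\,r_i^2\leq\Big|\int_{S^2}\langle F_i,u\rangle\Big|=\Big|\int_{S^2}\diff\alpha_1+\alpha_2\wedge\alpha_3\Big|\leq Cr_i^4 .
\]
This is impossible as $r_i\to0$, and Theorem~\ref{main} follows.\qed

\end{document}
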